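\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[A direct proof of persistence in food chains]{A direct proof of
persistence and extinction in stochastic Lotka--Volterra food chains with
intraspecific competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

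\begin{document}

\begin{abstract}
We consider a Lotka--Volterra food chain of any length in which each species
is self-limited and is exposed to environmental noise, possibly degenerate.
Hening and Nguyen (Bull.\ Math.\ Biol.\ 2018) proved that the signs of $n$
explicit invasion rates decide which species survive. Their proof rests on the
general theory of stochastic persistence. We prove their whole theorem without
that theory. Gaussian elimination yields an explicit function $V$, with one
term for each surviving trophic level, that satisfies the pointwise inequality
$\LL V\leq\rho(1-V)$. Persistence, the time averages and the exact extinction
rates then follow from It\^o's formula, and exponential ergodicity follows from
Harris' theorem. No analysis of boundary invariant measures or of occupation
measures is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

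How many trophic levels can a resource support when the environment
fluctuates? The Lotka--Volterra food chain is one of the few models in which
this question has an exact answer for any number of species. In a constant
environment, the persistence criterion goes back to Gard and Hallam
\cite{GH79} and the global stability of the positive equilibrium to Harrison
\cite{H79}. Random environments were treated by Hening and Nguyen, in
\cite{HN18c} when only the prey is self-limited and in \cite{HN18b} when every
species is. The purpose of this paper is to give a short and elementary proof
of the main theorem of \cite{HN18b}.

The densities $\BX(t)=(X_1(t),\dots,X_n(t))$ solve
\begin{equation}\label{e:stoc}
dX_i(t)=X_i(t)f_i(\BX(t))\,dt+X_i(t)\,dE_i(t),\qquad i=1,\dots,n,
\end{equation}
where
\begin{align*}
f_1(\bx)&=a_{10}-a_{11}x_1-a_{12}x_2,\\
f_i(\bx)&=-a_{i0}+a_{i,i-1}x_{i-1}-a_{ii}x_i-a_{i,i+1}x_{i+1},
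\qquad 2\leq i\leq n.
\end{align*}
All the coefficients $a_{il}$ shown are strictly positive. Here and below,
\emph{terms containing $x_{n+1}$ are omitted}. The noise
$\BE=(E_1,\dots,E_n)$ is a Brownian motion with an arbitrary, possibly
singular, covariance matrix $\Sigma=(\sigma_{il})$. We write $\PP_\bx$ and
$\E_\bx$ when $\BX(0)=\bx$, and $P_t(\bx,\cdot)$ for the law of $\BX(t)$.

Let $g_i:=f_i-\sigma_{ii}/2$. This affine function is obtained from $f_i$ by
replacing $a_{i0}$ with $\tilde a_{i0}$, where
$\tilde a_{10}:=a_{10}-\sigma_{11}/2$ and
$\tilde a_{i0}:=a_{i0}+\sigma_{ii}/2$ for $i\geq2$. For $0\leq j\leq n$ the
linear system
\begin{equation}\label{e:system}
g_1(\bx)=\dots=g_j(\bx)=0,\qquad x_{j+1}=\dots=x_n=0
\end{equation}
is nonsingular (see Section \ref{s:math}). Call its solution
$\bx^{(j)}\in\R^n$. The \textit{invasion rates} are the numbers
$\I_{j+1}:=g_{j+1}(\bx^{(j)})$, that is,
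\begin{equation}\label{e:inv}
\I_1=\tilde a_{10},\qquad
\I_{j+1}=-\tilde a_{j+1,0}+a_{j+1,j}x^{(j)}_j\quad(1\leq j<n).
\end{equation}
Put $\R^n_+:=[0,\infty)^n$, $\R^{n,\circ}_+:=(0,\infty)^n$ and
$\R^{(j),\circ}_+:=(0,\infty)^j\times\{0\}^{n-j}$, and let
$\bx_{\leq j}:=(x_1,\dots,x_j,0,\dots,0)$.

\begin{deff}
We call $(X_1,\dots,X_j)$ \textbf{persistent in probability} if to each
$\eta>0$ corresponds a compact set $K\subset\R^{(j),\circ}_+$ with
\[
\liminf_{t\to\infty}\PP_\bx\{\BX_{\leq j}(t)\in K\}\geq1-\eta
\quad\text{for all }\bx\in\R^{n,\circ}_+.
\]
\end{deff}

\begin{deff}
We call $(X_1,\dots,X_j)$ \textbf{strongly stochastically persistent} if
$\R^{(j),\circ}_+$ carries exactly one invariant probability measure $\pi_j$,
and $P_t(\bx,\cdot)\to\pi_j$ weakly on $\R^n_+$ for all
$\bx\in\R^{n,\circ}_+$.
\end{deff}

\begin{thm}[{Hening and Nguyen \cite[Theorem 1.1]{HN18b}}]\label{t:main}
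Let $n\geq1$ and $\BX(0)=\bx\in\R^{n,\circ}_+$.
\begin{itemize}
\item[(i)] Assume $\I_n>0$. Then $(X_1,\dots,X_n)$ is persistent in
probability, and almost surely
\[
\lim_{t\to\infty}\frac1t\int_0^t\BX(s)\,ds=\bx^{(n)}\in\R^{n,\circ}_+.
\]
If in addition $\Sigma$ is positive definite, then $(X_1,\dots,X_n)$ is
strongly stochastically persistent and
$\|P_t(\bx,\cdot)-\pi_n\|_{\mathrm{TV}}\to0$ exponentially fast.

\item[(ii)] Assume $\I_j>0>\I_{j+1}$ for some $0\leq j<n$. Then
$(X_1,\dots,X_j)$ is persistent in probability, and almost surely
\begin{gather*}
\lim_{t\to\infty}\frac1t\int_0^t\BX(s)\,ds=\bx^{(j)}\in\R^{(j),\circ}_+,\\
\lim_{t\to\infty}\frac{\ln X_i(t)}t=
\begin{cases}
\I_{j+1}&\text{if }i=j+1,\\
-\tilde a_{i0}&\text{if }i>j+1.
\end{cases}
\end{gather*}
In particular $X_{j+1},\dots,X_n$ die out exponentially fast.

\item[(iii)] In the setting of (ii), assume that $\R^{(j),\circ}_+$ carries
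exactly one invariant probability measure $\pi_j$, and that
\begin{equation}\label{uwc}
\lim_{t\to\infty}\sup_{\by\in K}
\Big|\E_\by\varphi(\BX(t))-\int\varphi\,d\pi_j\Big|=0
\end{equation}
for all compact $K\subset\R^{(j),\circ}_+$ and all bounded continuous
$\varphi:\R^{(j),\circ}_+\to\R_+$. Then $P_t(\bx,\cdot)\to\pi_j$ weakly, so
$(X_1,\dots,X_j)$ is strongly stochastically persistent.

\item[(iv)] In the setting of (ii), assume that
$\Sigma_j:=(\sigma_{il})_{i,l\leq j}$ is positive definite. Then the
hypotheses and the conclusion of (iii) hold.
\end{itemize}
\end{thm}

\begin{rmk}
For $j=0$ the condition $\I_0>0$ and the assertions about $(X_1,\dots,X_j)$
are void, and $\pi_0$ is the point mass at the origin.
\end{rmk}

The proof in \cite{HN18b} describes the invariant measures on the boundary of
$\R^n_+$, computes their invasion rates, and applies the general theory of
\cite{HN18a}, which extends \cite{SBA11}. That theory chooses weights by a
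minimax argument, averages the growth rates over long times uniformly near the
boundary, and turns the averages into a drift inequality at a large fixed
time. The almost sure statements use further results on the limit points of
random occupation measures, and for part (ii) the general construction has to
be adapted to a part of the boundary.

The later work known to us keeps this foundation. Bena\"im, Bourquin and
Nguyen \cite{BBN22} obtain ergodicity for hypoelliptic chains from the
persistence theory of \cite{B18}. Ramirez Osorio \cite{RO26} checks the
invasion criteria by a short computation that is valid for all
Volterra--Lyapunov stable interactions. He assumes non-degenerate noise and
relies on \cite{HN18a} for both persistence and extinction. Bena\"im, Hahn and
Tough \cite{BHT26} give an abstract form of the passage from (ii) to (iii).

Our contribution is Lemma \ref{l:lyap}, a one-page computation that takes the
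place of the general theory. To each level $k$ with $\I_k>0$ we attach an
explicit function $G_k$ that blows up when one of $x_1,\dots,x_k$ tends to
zero. The generator $\LL$ pushes $G_k$ down except on a bounded set where
species $k$ is not rare, and on that set $G_k$ is comparable to $G_{k-1}$.
Hence
\[
\LL G_k\leq-2\rho G_k+MG_{k-1},\qquad G_0=1,
\]
and a linear combination of the $G_k$ is a Lyapunov function. The same lemma
serves in all four parts of the theorem. Apart from textbook stochastic
calculus, the only result we quote is the classical theorem of Harris, and it
is needed only for non-degenerate noise.

Section \ref{s:math} collects the basic facts about \eqref{e:stoc}. Section
\ref{s:inv} contains the algebraic identity behind the functions $G_k$, and
Section \ref{s:disc} discusses the sources and the scope of the method. The
Lyapunov function is built, and Theorem \ref{t:main} is proved, in Appendix
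\ref{s:proofs}.

\section{Mathematical framework}\label{s:math}

Let $|\cdot|$ be the Euclidean norm. For a $C^2$ function $F$ set
\[
\LL F=\sum_ix_if_i\,\partial_iF
+\frac12\sum_{i,l}\sigma_{il}x_ix_l\,\partial_i\partial_lF,\qquad
Q(F)=\sum_{i,l}\sigma_{il}\,(x_i\partial_iF)(x_l\partial_lF).
\]
Then $\LL\ln x_i=g_i$ and, for $\theta>0$,
\begin{equation}\label{e:exp}
\LL e^{\theta F}=\theta\Big(\LL F+\frac\theta2Q(F)\Big)e^{\theta F}.
\end{equation}

Define the total biomass $S(\bx):=\sum_ic_ix_i$, with Volterra's weights
$c_1=1$ and $c_{i+1}=c_ia_{i,i+1}/a_{i+1,i}$. The predation terms cancel in
$\LL S=\sum_ic_ix_if_i$, so there are $C_0,\gamma>0$ with
\begin{equation}\label{e:S}
\LL S\leq a_{10}x_1-\sum_ic_ia_{ii}x_i^2\leq C_0-\gamma|\bx|^2
\quad\text{on }\R^n_+.
\end{equation}
The same cancellation shows that \eqref{e:system} is nonsingular. Indeed, take
a solution of the homogeneous system, multiply the $i$th equation by $c_ix_i$
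and sum over $i\leq j$. This gives $\sum_{i\leq j}c_ia_{ii}x_i^2=0$.

The coefficients of \eqref{e:stoc} are locally Lipschitz. So for
$\bx\in\R^n_+$ there is a unique solution up to an explosion time, and it
satisfies
\begin{equation}\label{e:sol}
X_i(t)=x_i\exp\Big(\int_0^tg_i(\BX(s))\,ds+E_i(t)\Big).
\end{equation}
Positive coordinates therefore stay positive, and zero coordinates stay zero.
If $\tau_R$ is the first time at which $S(\BX)\geq R$, then It\^o's formula
and \eqref{e:S} give $\PP_\bx\{\tau_R\leq t\}\leq(S(\bx)+C_0t)/R$, which rules
out explosion. Up to time $\tau_R$ the process agrees with the solution of an
equation with globally Lipschitz coefficients. For bounded continuous
$\varphi$, the function $P_t\varphi(\bx):=\E_\bx\varphi(\BX(t))$ is thus a
locally uniform limit of continuous functions, and so it is continuous on
$\R^n_+$. This is the Feller property.

Write $\overline\BX(t):=\frac1t\int_0^t\BX(s)\,ds$. Since $g_i$ is affine and
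$E_i(t)/t\to0$, formula \eqref{e:sol} shows that for $\bx\in\R^{n,\circ}_+$,
almost surely,
\begin{equation}\label{e:log}
\frac{\ln X_i(t)}t=g_i\big(\overline\BX(t)\big)+o(1)
\quad\text{as }t\to\infty,\qquad i=1,\dots,n.
\end{equation}

We use Harris' theorem in the form stated in \cite[Section 1.1.2]{HMS11} and
\cite[Theorem 2.11]{CH15}. Here
$\|\mu-\nu\|_{\mathrm{TV}}=\sup_B|\mu(B)-\nu(B)|$, and a set $K$ is called
\textit{small} if
$\sup_{\bx,\bx'\in K}\|P_t(\bx,\cdot)-P_t(\bx',\cdot)\|_{\mathrm{TV}}<1$ for
some $t>0$.

\begin{thm}[Harris]\label{t:harris}
Let $(P_t)$ be a Markov semigroup on a Polish space. Let $V$ be a measurable
function with values in $[0,\infty)$ such that $P_tV\leq e^{-\rho t}V+C$ for
some $\rho,C>0$ and all $t\geq0$. If $\{V\leq R\}$ is small for every $R$,
then there is a unique invariant probability measure $\pi$, and there are
$C',\rho'>0$ such that for all $\bx$ and $t$
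\[
\|P_t(\bx,\cdot)-\pi\|_{\mathrm{TV}}\leq C'e^{-\rho't}(1+V(\bx)).
\]
\end{thm}

\section{Properties of the invasion rates}\label{s:inv}

The invasion rates are computed in \cite[Section 3]{HN18b} by Gaussian
elimination. We apply the same elimination to the functions $g_i$ themselves.
Define positive numbers by $d_1=a_{11}$, $p_1=1$ and
\[
d_{k+1}=a_{k+1,k+1}+\frac{a_{k+1,k}\,a_{k,k+1}}{d_k},\qquad
p_{k+1}=\frac{p_kd_k}{a_{k+1,k}}\qquad(1\leq k<n).
\]

\begin{prop}\label{p:elim}
For $1\leq k\leq n$ and all $\bx\in\R^n$,
\begin{equation}\label{e:elim}
\sum_{i=1}^kp_ig_i(\bx)=p_k\big(\I_k-d_kx_k-a_{k,k+1}x_{k+1}\big).
\end{equation}
In particular, taking $\bx=\bx^{(k)}$, one has $\I_k=d_kx^{(k)}_k$.
\end{prop}

\begin{proof}
For $k=1$ this is the definition of $g_1$. Suppose that it holds for some
$k<n$. Then $\I_k=d_kx_k^{(k)}$, so the right side of \eqref{e:elim} equals
\[
p_{k+1}a_{k+1,k}\Big(x^{(k)}_k-x_k-\frac{a_{k,k+1}}{d_k}x_{k+1}\Big).
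\]
Add $p_{k+1}g_{k+1}(\bx)$. The terms in $x_k$ cancel, the constant term is
$p_{k+1}\I_{k+1}$ by \eqref{e:inv}, and the coefficient of $x_{k+1}$ is
$-p_{k+1}d_{k+1}$. This is \eqref{e:elim} for $k+1$.
\end{proof}

\begin{prop}\label{p:sign}
If $1\leq j\leq n$ and $\I_j>0$, then $\I_1,\dots,\I_j>0$ and
$\bx^{(j)}\in\R^{(j),\circ}_+$.
\end{prop}

\begin{proof}
If $\I_{k+1}>0$ with $k\geq1$, then $x^{(k)}_k>0$ by \eqref{e:inv}, so
$\I_k>0$. Next, $x^{(j)}_j=\I_j/d_j>0$, and $\bx^{(j)}$ satisfies
$a_{i,i-1}x_{i-1}=\tilde a_{i0}+a_{ii}x_i+a_{i,i+1}x_{i+1}$ for
$i=j,\dots,2$. These equations pass positivity down the chain.
\end{proof}

\begin{example}
For a plant, a herbivore and a predator the weights are
\[
p_1=1,\qquad p_2=\frac{a_{11}}{a_{21}},\qquad
p_3=\frac{a_{11}a_{22}+a_{12}a_{21}}{a_{21}a_{32}}.
\]
If $\I_3>0$, the Lyapunov function of Lemma \ref{l:lyap} is
\[
V=e^{\theta\eps S}\left[r\Big(\frac{(1+x_2)^b}{x_1}\Big)^{\theta}
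+r^2\Big(\frac{(1+x_3)^b}{x_1x_2^{p_2}}\Big)^{\theta}
+r^3\Big(\frac1{x_1x_2^{p_2}x_3^{p_3}}\Big)^{\theta}\right],
\]
with $b$ large and $\eps,\theta,r$ small. If $\I_2>0>\I_3$, the last term is
dropped.
\end{example}

\section{Discussion}\label{s:disc}

Several ingredients of the proof are borrowed. Products of powers of the
densities, with exponents chosen so that interaction terms cancel, are the
persistence functions of \cite{GH79}. Multiplying such a product by a function
of the biomass, and taking a small power to control the noise, is done in
\cite{HN18a,B18}. An exponential of the biomass times a negative power of the
prey density, much like our $G_1$, is used for the Rosenzweig--MacArthur model
in \cite{BHT26}. Adding a function of a consumer's density to cancel an
unwanted term is a common device in low-dimensional population and epidemic
models. Reading time averages off \eqref{e:log} is classical without noise
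\cite[Chapter 5]{HS98}, and has been used for noisy chains of length three
\cite{LB16}. The facts in Proposition \ref{p:sign} can be found in
\cite{HN18b,BBN22}, and our deduction of (iii) and (iv) from (i) and (ii) is
a condensed form of the one in \cite{HN18b}. What appears to be new is the
triangular system of inequalities \eqref{e:triangle}. It gives a pointwise
drift condition for chains of any length under the sharp hypothesis $\I_j>0$.

The proof also yields an error term for the time averages. Take $j=n$ in case
(i), or $j\geq1$ in case (ii), and let $A_j=(\partial_lg_i)_{i,l\leq j}$. By
Lemma \ref{l:bounds}, $\ln X_i(t)=O(\ln t)$ for $i\leq j$, while
$\int_0^\infty X_i(s)\,ds<\infty$ for $i>j$. So \eqref{e:sol} gives, almost
surely,
\[
\Big(\int_0^t\big(X_i(s)-x_i^{(j)}\big)\,ds\Big)_{i\leq j}
=-A_j^{-1}\big(E_i(t)\big)_{i\leq j}+O(\ln t).
\]
The time averages of the survivors therefore obey a central limit theorem with
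covariance $A_j^{-1}\Sigma_j(A_j^{-1})^{\top}$, however degenerate the noise.

The method is specific to the model. The chain structure is used in
\eqref{e:elim} and \eqref{e:corr}, and competition at every level is used in
\eqref{e:S} and \eqref{e:corr}. We make no claim about the chains of
\cite{HN18c} or the general food webs of \cite{RO26}.

\appendix
\section{Proofs}\label{s:proofs}

For a given $1\leq j\leq n$ put
\[
H(\bx):=\sum_{i=1}^nx_i+\sum_{i=1}^j|\ln x_i|,\qquad
K_R:=\{\bx\in\R^n_+:H(\bx)\leq R\},
\]
with $|\ln0|=\infty$. The set $K_R$ is compact. Its projection
$K_R':=\{\bx_{\leq j}:\bx\in K_R\}$ is a compact subset of
$K_R\cap\R^{(j),\circ}_+$.

\begin{lm}\label{l:lyap}
If $\I_j>0$, there are a smooth function $V$ on $\R^{n,\circ}_+$ and constants
$\rho,\kappa,\alpha>0$ such that
\[
\LL V\leq\rho(1-V)\qquad\text{and}\qquad V\geq\kappa e^{\alpha H}.
\]
\end{lm}

\begin{proof}
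Let $m:=\min_i\min\{a_{i0},a_{ii}\}$. For $1\leq k<n$ we have
$f_{k+1}\leq a_{k+1,k}x_k-m(1+x_{k+1})$. Since the logarithm is concave,
\begin{equation}\label{e:corr}
\LL\ln(1+x_{k+1})\leq\frac{x_{k+1}}{1+x_{k+1}}f_{k+1}
\leq a_{k+1,k}x_k-mx_{k+1}.
\end{equation}
Choose $b>0$ with $bm\geq p_ka_{k,k+1}$ for all $k<n$. By Proposition
\ref{p:sign} we can choose $\eps>0$ with $\eps C_0<p_k\I_k$ for all $k\leq j$.
Set $F_0:=0$ and
\[
F_k:=-\sum_{i=1}^kp_i\ln x_i+b\ln(1+x_{k+1})+\eps S,\qquad1\leq k\leq j.
\]
Apply \eqref{e:elim}, \eqref{e:corr} and \eqref{e:S} to the three terms. By
the choice of $b$, the terms linear in $x_{k+1}$ have a nonpositive sum. Hence
there are $C_1,\delta>0$ such that, for $1\leq k\leq j$,
\[
\LL F_k\leq-p_k\I_k+C_1x_k+\eps C_0-\eps\gamma|\bx|^2
\leq C_1x_k-3\delta(1+|\bx|^2).
\]
Each $x_i\partial_iF_k$ is bounded in absolute value by a multiple of
$1+|\bx|$. So we can fix $\theta>0$ with
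$\frac\theta2Q(F_k)\leq\delta(1+|\bx|^2)$ for all $k\leq j$. Let
$G_k:=e^{\theta F_k}$ and $\rho:=\theta\delta/2$. By \eqref{e:exp},
\begin{equation}\label{e:bracket}
\LL G_k+2\rho G_k\leq\theta\big[C_1x_k-\delta(1+|\bx|^2)\big]G_k.
\end{equation}

The bracket can be positive only on the set
\[
D_k:=\{\bx\in\R^{n,\circ}_+:\delta/C_1\leq x_k\leq|\bx|\leq C_1/\delta\}.
\]
The difference $F_k-F_{k-1}$ is $-p_k\ln x_k$ plus a function continuous on
the closed orthant $\R^n_+$, so it is bounded on $D_k$. Thus the bracket and
the ratio $G_k/G_{k-1}$ are both bounded on $D_k$. By \eqref{e:bracket} there
is $M>0$ such that, on all of $\R^{n,\circ}_+$,
\begin{equation}\label{e:triangle}
\LL G_k\leq-2\rho G_k+MG_{k-1},\qquad1\leq k\leq j.
\end{equation}
Put $r:=\rho/M$ and $V:=\sum_{k=1}^jr^kG_k$. Since $G_0=1$,
\[
\LL V\leq-2\rho V+\rho\sum_{k=0}^{j-1}r^kG_k
\leq-2\rho V+\rho(1+V)=\rho(1-V).
\]

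Finally,
$V\geq r^jG_j\geq r^j\exp\big(\theta\eps S-\theta\sum_{i\leq j}p_i\ln x_i\big)$.
If $0<\alpha<\theta\min_i\min\{\eps c_i,p_i\}$, then the last exponent minus
$\alpha H$ is a sum of functions of one variable, each bounded below on
$(0,\infty)$. This gives $V\geq\kappa e^{\alpha H}$.
\end{proof}

\begin{lm}\label{l:bounds}
Let $\I_j>0$ and $\bx\in\R^{n,\circ}_+$.
\begin{enumerate}
\item We have $\E_\bx V(\BX(t))\leq e^{-\rho t}V(\bx)+1$ and
\begin{equation}\label{e:tight}
\limsup_{t\to\infty}\PP_\bx\{\BX(t)\notin K_R\}\leq\kappa^{-1}e^{-\alpha R}.
\end{equation}
In particular $(X_1,\dots,X_j)$ is persistent in probability.
\item Almost surely, $\ln X_i(t)=O(\ln t)$ and $g_i(\overline\BX(t))\to0$ as
$t\to\infty$, for every $i\leq j$.
\end{enumerate}
\end{lm}

\begin{proof}
By It\^o's formula and Lemma \ref{l:lyap}, the processes
\[
e^{\rho t}\big(V(\BX(t))-1\big)\qquad\text{and}\qquad
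\frac{V(\BX(t))}{(1+t)^2}+\frac\rho{1+t}
\]
are continuous local supermartingales. They are bounded below on bounded time
intervals, so by Fatou's lemma they are supermartingales.

The first one gives the bound on $\E_\bx V(\BX(t))$. Markov's inequality then
gives \eqref{e:tight}, and the sets $K_R'$ are the compact sets required for
persistence in probability.

The second one is nonnegative, so its paths are almost surely bounded. Hence
$e^{\alpha H(\BX(t))}=O(t^2)$, and $\ln X_i(t)=O(\ln t)$ for $i\leq j$. By
\eqref{e:log}, $g_i(\overline\BX(t))\to0$ for these $i$.
\end{proof}

The next fact is standard for elliptic diffusions. We include a proof for
completeness.

\begin{lm}\label{l:small}
If $\Sigma$ is positive definite, every compact subset of $\R^{n,\circ}_+$ is
small.
\end{lm}

\begin{proof}
The process $\BY=(\ln X_i)_{i\leq n}$ solves $d\BY=\beta(\BY)\,dt+d\BE$ with a
smooth drift $\beta$. Let $\mu_\by$ and $\nu_\by$ be the laws on
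$C([0,1],\R^n)$ of $\BY$ started at $\by$ and of $\by+\BE$. Fix a compact set
$K\subset\R^n$. The Gaussian densities of $\by+\BE(1)$, $\by\in K$, have a
common positive lower bound on the unit ball. So there is $\eta>0$ such that,
for all $\by,\by'\in K$ and all Borel sets $B$,
\begin{equation}\label{e:overlap}
\nu_\by\{w(1)\in B\}+\nu_{\by'}\{w(1)\notin B\}\geq4\eta.
\end{equation}
Take an open ball $D\supset K$ so large that the set $\Omega_D$ of paths
staying in $D$ has $\nu_\by(\Omega_D)\geq1-\eta$ for all $\by\in K$.

Replace $\beta$ by a bounded Lipschitz drift $\tilde\beta$ equal to $\beta$ on
$D$. This does not change $\mu_\by$ on subsets of $\Omega_D$. By Girsanov's
theorem the new law has a density $Z$ with respect to $\nu_\by$, and
$\int Z^{-1}d\nu_\by\leq C:=\exp(\sup\tilde\beta^\top\Sigma^{-1}\tilde\beta)$.
The Cauchy--Schwarz inequality gives $\nu_\by(\Lambda)^2\leq C\mu_\by(\Lambda)$
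for all measurable $\Lambda\subset\Omega_D$.

One of the two events in \eqref{e:overlap} still has probability at least
$\eta$ after intersection with $\Omega_D$. Therefore
$\mu_\by\{w(1)\in B\}+\mu_{\by'}\{w(1)\notin B\}\geq\eta^2/C$. As $B$ is
arbitrary, the laws of $\BY(1)$ started at $\by$ and at $\by'$ are at total
variation distance at most $1-\eta^2/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (i)]
Lemma \ref{l:bounds} with $j=n$ gives persistence in probability, and shows
that almost surely $g_i(\overline\BX(t))\to0$ for all $i$. Since
\eqref{e:system} is nonsingular, $\overline\BX(t)\to\bx^{(n)}$. This limit
lies in $\R^{n,\circ}_+$ by Proposition \ref{p:sign}.

Now let $\Sigma$ be positive definite. Each sublevel set of $V$ lies in some
$K_R\subset\R^{n,\circ}_+$, so it is small by Lemma \ref{l:small}. By Lemma
\ref{l:bounds} (1), Theorem \ref{t:harris} applies on $\R^{n,\circ}_+$. It
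gives a unique invariant probability measure $\pi_n$, with
\begin{equation}\label{e:tv}
\|P_t(\bx,\cdot)-\pi_n\|_{\mathrm{TV}}\leq C'e^{-\rho't}(1+V(\bx))
\end{equation}
for all $\bx\in\R^{n,\circ}_+$ and $t\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (ii)]
Persistence in probability is Lemma \ref{l:bounds} (1), and
$\bx^{(j)}\in\R^{(j),\circ}_+$ by Proposition \ref{p:sign}. Fix a path on
which \eqref{e:log} and the conclusion of Lemma \ref{l:bounds} (2) hold. (For
$j=0$ only \eqref{e:log} is needed.) By \eqref{e:elim} with $k=j+1$,
\[
\sum_{i=1}^{j+1}p_ig_i\big(\overline\BX(t)\big)\leq p_{j+1}\I_{j+1}.
\]
The first $j$ terms tend to $0$. Hence \eqref{e:log} gives
$\limsup_t t^{-1}\ln X_{j+1}(t)\leq\I_{j+1}<0$, and $X_{j+1}(t)\to0$.

If $i\geq j+2$ and $X_{i-1}(t)\to0$, then \eqref{e:log} and the bound
$g_i\leq-\tilde a_{i0}+a_{i,i-1}x_{i-1}$ give
$\limsup_t t^{-1}\ln X_i(t)\leq-\tilde a_{i0}<0$. By induction $X_i(t)\to0$,
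and so $\overline X_i(t)\to0$, for all $i>j$.

We also know that $g_i(\overline\BX(t))\to0$ for $i\leq j$. Since
\eqref{e:system} is nonsingular, $\overline\BX(t)\to\bx^{(j)}$. Using
\eqref{e:log} once more, we get $t^{-1}\ln X_i(t)\to g_i(\bx^{(j)})$. This
limit is $\I_{j+1}$ for $i=j+1$ and $-\tilde a_{i0}$ for $i>j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (iii)]
For $j=0$, part (ii) gives $\BX(t)\to0$ almost surely, which suffices. Let
$j\geq1$, and let $\varphi:\R^n_+\to[0,1]$ be continuous. For $T>0$ the
function $h_T:=|P_T\varphi-\int\varphi\,d\pi_j|$ is at most $1$. By the Feller
property it is uniformly continuous on $K_R$. The Markov property gives
\begin{align*}
h_{t+T}(\bx)\leq\E_\bx h_T(\BX(t))
&\leq\PP_\bx\{\BX(t)\notin K_R\}+\sup_{K_R'}h_T\\
&\quad+\E_\bx\Big[\big|h_T(\BX(t))-h_T(\BX_{\leq j}(t))\big|\,
\mathbf 1_{\{\BX(t)\in K_R\}}\Big].
\end{align*}
By part (ii), $|\BX(t)-\BX_{\leq j}(t)|\to0$ almost surely, so the last term
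tends to $0$ by dominated convergence. With \eqref{e:tight} we obtain
\[
\limsup_{t\to\infty}h_t(\bx)\leq\kappa^{-1}e^{-\alpha R}+\sup_{K_R'}h_T.
\]
Let $T\to\infty$, using \eqref{uwc}, and then let $R\to\infty$. This shows
that $P_t\varphi(\bx)\to\int\varphi\,d\pi_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (iv)]
For $j=0$ the hypotheses of (iii) are trivially true. For $j\geq1$, the
process restricted to $\R^{(j),\circ}_+$ is a chain of length $j$ with
covariance matrix $\Sigma_j$ and invasion rates $\I_1,\dots,\I_j$. Part (i),
applied to this chain, gives a unique invariant probability measure $\pi_j$ on
$\R^{(j),\circ}_+$ together with the bound \eqref{e:tv}. The Lyapunov function
in that bound is continuous, hence bounded on compact subsets of
$\R^{(j),\circ}_+$. Thus \eqref{uwc} holds, and part (iii) applies.
\end{proof}

\end{document}
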